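\documentclass[a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3.5cm]{geometry}
\usepackage{lmodern,amssymb,mathtools,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\R}{\mathrm R}
\newcommand{\K}{\mathrm K}
\newcommand{\Z}{\mathrm Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ip}{\mathfrak I_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
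\DeclareMathOperator{\interrank}{interrank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}

\title{Steinberg's Theorem for arbitrary pairs of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
For any two closed subgroups $H_1$, $H_2$ of a compact connected Lie group $G$ with torsion-free fundamental group, we determine exactly the degrees in which $\Tor^{\R G}_*(\R H_1,\R H_2)$ is non-zero. This removes both the biquotient condition and the connectedness assumption from a vanishing theorem of Zibrowius, and gives the optimal bound in every case. We also show that Steinberg's condition on $G$ cannot be dropped. The main tool is a formula for the depth of the representation ring of an arbitrary compact Lie group at an arbitrary prime ideal. An application to the K-theory of biquotients is included.
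\end{abstract}

Let $H_1$ and $H_2$ be closed subgroups of a compact Lie group $G$. Restriction makes the complex representation rings $\R H_1$ and $\R H_2$ into modules over $\R G$, and we ask in which degrees their Tor groups are non-zero. As in \cite{Zib}, a Lie group is called \textbf{good} if it is compact and connected and its representation ring is the tensor product of a polynomial ring and a Laurent ring. Every compact connected Lie group with torsion-free fundamental group is good \cite{Ste}. We write $\interrank(H_1,H_2)$ for the largest rank of an intersection $H_1\cap gH_2g^{-1}$ with $g\in G$, and put
\[
 d:=\rank G-\rank H_1-\rank H_2+\interrank(H_1,H_2).
\]
For connected subgroups, the answer is as follows.

\begin{thm}\label{thm:connected}
If $G$ is good and $H_1$, $H_2$ are connected, then $\Tor_i^{\R G}(\R H_1,\R H_2)$ is non-zero if and only if $0\le i\le d$.
\end{thm}

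The question goes back to Pittie \cite{Pit} and Steinberg \cite{Ste}, by whose work $\R H$ is free over $\R G$ when $G$ is good and $H$ is connected of maximal rank. For connected $H$ of any rank, Gonz\'alez-\'Alvaro and Zibrowius bounded the projective dimension of $\R H$ by $\rank G-\rank H$ \cite[Corollary~3.10]{GZ}. The closest earlier result, and the strongest known to us, is the following analogue of a cohomological theorem of Singhof \cite[(6.4)]{Sin}.

\begin{thm*}[Zibrowius \cite{Zib}]
Let $G$ be good and let $H_1$, $H_2$ be connected. If all intersections $H_1\cap gH_2g^{-1}$ are central in $G$, then $\Tor_i^{\R G}(\R H_1,\R H_2)=0$ for $i>d$.
\end{thm*}

The hypothesis on the intersections is the \textbf{lax biquotient condition}. Without it, \cite{Zib} obtains the vanishing after localization at primes that come from the centre of $G$. Theorem~\ref{thm:connected} says that the condition is superfluous and that the bound is attained for every pair.

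If all the intersections are trivial, the pair satisfies the \textbf{strict biquotient condition}, and $H_1\backslash G/H_2$ is a manifold. Its K-theory is computed in \cite{Zib} when $d\le1$ and $\pi_1G$ is torsion-free. The assumption on $\pi_1G$ can be removed by passing to a finite cover, at the price of disconnected subgroups.

\begin{cor}\label{cor:K}
Let $G$ be any compact connected Lie group. Let $H_1$, $H_2$ be closed connected subgroups satisfying the strict biquotient condition, with $\rank H_1+\rank H_2\ge\rank G-1$. Choose a finite cover $\tilde G\to G$ with $\pi_1\tilde G$ torsion-free, and let $\tilde H_i$ be the full preimage of $H_i$. Then
\[
 \K^0(H_1\backslash G/H_2)\cong\bigl(\R\tilde H_1\otimes_{\R\tilde G}\R\tilde H_2\bigr)_0 ,
\]
the part of degree zero for the grading by characters of the kernel of the cover. If $\rank H_1+\rank H_2=\rank G$, then $\K^1(H_1\backslash G/H_2)=0$.
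\end{cor}

\bigskip

Our main theorem treats all closed subgroups. In this generality the bound $d$ fails by an arbitrarily large margin, even for homogeneous spaces (Example~\ref{eg:RP2}). The correct bound involves the Sylow subgroups of the groups of components.

Let $H$ be a compact Lie group, and let $\ft$ be the Lie algebra of a maximal torus. Every component of $H$ contains elements that preserve $\ft$ and a chosen Weyl chamber, and these define an action of $\pi_0H$ on $\ft$ (see Section~\ref{sec:disconnected}). Let $p$ be a prime or zero. Call a closed subgroup $S\subseteq H$ \textbf{$p$-regular} if it is abelian and $\pi_0S$ is cyclic of order not divisible by $p$. For such $S$, let $\bar S\subseteq\Gamma_S\subseteq\pi_0H$ be the images of $S$ and of its centralizer $\Z_H(S)$. Let $P$ be a Sylow $p$-subgroup of $\Gamma_S$, with $P=1$ if $p=0$. The \textbf{fixed rank} of $H$ at $(p,S)$ is the dimension of the subspace fixed by $\bar S$ and $P$:
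\[
 \rho_p(H,S):=\dim\ft^{\bar SP}.
\]
It is independent of all choices and depends only on the conjugacy class of $S$ in $H$. If $\pi_0H$ acts trivially on $\ft$, for example if $H$ is connected, it is just $\rank H$. Put $\varepsilon_0:=0$ and $\varepsilon_p:=1$ for $p>0$, and define
\begin{equation}\label{eq:tau}
 \tau:=\max_{p,g,S}\Bigl(\rho_p(G,S)-\rho_p(H_1,S)-\rho_p(gH_2g^{-1},S)+\rank S-\varepsilon_p\Bigr).
\end{equation}
Here $p$ runs over the primes and zero, $g$ runs over $G$, and $S$ runs over the $p$-regular subgroups of $H_1\cap gH_2g^{-1}$.

\begin{thm}\label{thm:main}
Let $H_1$ and $H_2$ be arbitrary closed subgroups of a compact Lie group $G$, and write $\Tor_i:=\Tor_i^{\R G}(\R H_1,\R H_2)$.
\begin{compactenum}[(a)]
\item If $G$ is good, then $\Tor_i\neq0$ if and only if $0\le i\le\tau$.
\item If $G$ is not good but $H_1$ and $H_2$ are, then $\Tor_i\neq0$ for infinitely many $i$.
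\item If at least one of $H_1$, $H_2$ is good, then either $\Tor_i\ne0$ for infinitely many $i$, or the largest $i$ with $\Tor_i\neq0$ is $\tau$.
\end{compactenum}
\end{thm}

Part (a) settles the question for good $G$. By part (b), for any other $G$ there is no vanishing bound for even a single pair of tori. We do not decide which alternative occurs in (c) when exactly one of the three groups is good, and we make no claim when none of them is.

\medskip

The proof rests on the following result, which concerns a single group. Recall that Segal \cite{Seg} attaches to every prime ideal of $\R H$ a conjugacy class of abelian subgroups, its support.

\begin{thm}\label{thm:depth}
Let $H$ be a compact Lie group, and let $\fq\subset\R H$ be a prime ideal with residue characteristic $p\ge0$ and support $S$. Then
\[
 \depth(\R H)_\fq+\dim\R H/\fq=\rho_p(H,S)+1 .
\]
\end{thm}

A formula going back to Auslander \cite{Aus} converts this into the top degree of Tor, and Lichtenbaum's rigidity theorem \cite{Lic} excludes gaps below it. For connected $H$, Theorem~\ref{thm:depth} says that $\R H$ is Cohen--Macaulay, which follows quickly from holomorphic induction. The substance lies in the disconnected case. There, the lower bound on the depth combines induction in the manner of Brauer with a central torus, in analogy with Duflot's bound in group cohomology \cite{Duf}. Unlike Duflot's bound, it is always attained: we show that a suitable regular representation, reduced modulo $p$, generates an ideal of small dimension. The use of Segal's supports and of holomorphic induction in this problem is taken from \cite{Pit,GZ,Zib}.

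\renewcommand{\contentsname}{Overview}
{\small\tableofcontents}

\section{Representation rings}

All subgroups are closed, and $H^0$ denotes the identity component of $H$. The ring $\R H$ is finitely generated, and $\R K$ is a finite $\R H$-module for every subgroup $K\subseteq H$ \cite[3.2, 3.3]{Seg}. Inner automorphisms act trivially on $\R H$. For abelian $S$, the ring $\R S$ is the group ring of the character group $\hat S$. We will also use that a smooth action of a compact Lie group on a compact manifold has only finitely many conjugacy classes of stabilizers.

\subsection{Disconnected groups}\label{sec:disconnected}

Fix a maximal torus $T\subseteq H$, with Lie algebra $\ft$, and a closed Weyl chamber $\fc\subseteq\ft$ of $H^0$. Every adjoint orbit of $H^0$ meets $\fc$ in exactly one point. Define
\[
 C_H:=\{h\in H\mid \Ad(h)\fc=\fc\}.
\]
Maximal tori are conjugate under $H^0$, and the Weyl group of $H^0$ permutes the chambers simply transitively. So $C_H$ meets every component of $H$, and $C_H\cap H^0=T$. This gives the action of $\pi_0H=C_H/T$ on $\ft$.

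\begin{lem}\label{lem:finite}
Every compact Lie group $H$ has a finite subgroup that meets all its components.
\end{lem}
\begin{proof}
This is well known. The class of the extension $C_H$ in $\mathrm H^2(\pi_0H;T)$ is killed by $n=|\pi_0H|$. As $T$ is divisible, the class comes from an extension of $\pi_0H$ by the $n$-torsion subgroup of $T$.
\end{proof}

\begin{lem}\label{lem:centre}
If $L\subseteq H$ is a subgroup with image $E$ in $\pi_0H$, then the centre of $L$ has rank at most $\dim\ft^E$.
\end{lem}
\begin{proof}
After conjugating $L$ by an element of $H^0$, we may assume that the Lie algebra $\mathfrak a$ of its centre lies in $\ft$. Let $v\in\mathfrak a$, and let $v^+\in\fc$ be its Weyl conjugate in $\fc$. Since $L$ fixes $v$, the group $H^0L$ preserves the $H^0$-orbit of $v$. So $C_H\cap H^0L$ fixes the unique point $v^+$ of this orbit in $\fc$, that is, $v^+\in\ft^E$. Hence $\mathfrak a$ is covered by the finitely many Weyl translates of $\ft^E$.
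\end{proof}

\begin{lem}[Holomorphic induction]\label{lem:hol}
The restriction $\R H\to\R C_H$ is a split injection of $\R H$-modules.
\end{lem}
\begin{proof}
The group $C_H$ preserves the set of positive roots. So the usual complex structure on the flag manifold $H^0/T=H/C_H$ is invariant under all of $H$. The equivariant index of the Dolbeault complex, with coefficients in homogeneous bundles, defines an $\R H$-linear map $\R C_H\to\R H$ (see \cite[\S4]{Ati} or \cite[\S4]{Seg}). It sends $1$ to $1$, because the cohomology of the structure sheaf of a flag manifold consists of the constants in degree zero.
\end{proof}

\subsection{Supports}

A prime $\fq\subset\R H$ \textbf{comes from} a subgroup $S$ if it is the preimage of a prime of $\R S$. By \cite[Proposition~3.7]{Seg}, the minimal subgroups from which $\fq$ comes are topologically cyclic and form a single conjugacy class. Each of them is called a \textbf{support} of $\fq$.

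For abelian $S$, call a prime $\fr\subset\R S$ \textbf{faithful} if $\hat S$ injects into the units of $\R S/\fr$. An arbitrary prime $\fn\subset\R S$ is the preimage of a faithful prime of $\R S'$, where $S'$ is the common kernel of the characters $\chi$ with $\chi-1\in\fn$.

\begin{lem}\label{lem:supports}
Let $\fq\subset\R H$ be a prime of residue characteristic $p\geq0$.
\begin{compactenum}[(a)]
\item An abelian subgroup $S$ is a support of $\fq$ if and only if $\fq$ is the preimage of a faithful prime of $\R S$. In particular, if $H\subseteq G$, a support of $\fq$ is also a support of the preimage of $\fq$ in $\R G$.
\item Any support $S$ of $\fq$ is $p$-regular, and $\dim\R H/\fq\le\rank S+1-\varepsilon_p$.
\item For every $p$-regular group $S$, there is a faithful prime $\fr\subset\R S$ of residue characteristic $p$ with $\dim\R S/\fr=\rank S+1-\varepsilon_p$.
\end{compactenum}
\end{lem}
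\begin{proof}
(a) If $S$ is a support, any prime of $\R S$ over $\fq$ is faithful by minimality. Conversely, let $\fr\subset\R S$ be faithful and lie over $\fq$. Choose a faithful representation $V$ of $H$, of dimension $n$. The polynomial $f=\sum_i(-1)^i[\Lambda^iV]X^{n-i}\in\R H[X]$ restricts to $\prod_\chi(X-\chi)$, where $\chi$ runs over the weights of $S$ in $V$. These weights generate $\hat S$. So $\hat S$ is isomorphic to the multiplicative group generated by the roots of $f$ in an algebraic closure of the residue field of $\fq$. The same holds for a support $S'\subseteq S$ of $\fq$. Thus $S'\cong S$, which forces $S'=S$.

(b) The torsion subgroup of $\hat S$ embeds in the units of a field of characteristic $p$, so it is cyclic of order not divisible by $p$. If $\fr\subset\R S$ lies over $\fq$, then $\dim\R H/\fq=\dim\R S/\fr\le\dim\R S/(p)=\rank S+1-\varepsilon_p$.

(c) Write $\hat S=\ZZ^n\times\ZZ/m$, and let $\zeta$ be a primitive $m$-th root of unity in characteristic $p$. Take the kernel of the evident surjection $\R S\to(\ZZ/p)[\zeta][X_1^{\pm1},\dots,X_n^{\pm1}]$.
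\end{proof}

\subsection{Good groups}

For a prime number $p$, let $\Ip G\subset\R G$ be the maximal ideal of virtual representations whose dimension is divisible by $p$. Goodness can be tested at these ideals. The description of $\R G$ as a monoid ring in the following proof is classical; compare \cite{Ste}.

\begin{prop}\label{prop:singular}
Let $G$ be a compact Lie group. If $\R G$ is regular at $\Ip G$ for every prime $p$, then $G$ is good.
\end{prop}
\begin{proof}
Suppose that $p$ divides $|\pi_0G|$. By Lemma~\ref{lem:finite}, there is an element $u\notin G^0$ of $p$-power order. For $y\in\R G$, the character value $y(u)$ is congruent to $\dim y$ modulo a prime above $p$. So evaluation at $1$ and evaluation at $u$ both extend to the local ring at $\Ip G$. Let $x\in\R G$ be the regular representation of $\pi_0G$. Then $x\cdot(x-|\pi_0G|)=0$, but the first factor is non-zero at $1$ and the second is non-zero at $u$. So the local ring is not a domain, a contradiction. Hence $G$ is connected.

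Choose a finite cover $G'\times T'\to G$ with $G'$ simply connected and $T'$ a torus. Then $\R(G'\times T')=\ZZ[x_1,\dots,x_n]\otimes\R T'$, where $x_j$ is the irreducible representation with fundamental highest weight $\omega_j$. For a dominant weight $\lambda=\sum\lambda_j\omega_j+\nu$, with $\nu\in\hat T'$, put $x^\lambda:=\nu\prod x_j^{\lambda_j}$. The centre acts on $x^\lambda$ through $\lambda$. So if $\Lambda$ is the character lattice of a maximal torus of $G$, then $\R G$ has as basis the $x^\lambda$ with $\lambda\in\Lambda$ dominant. In other words, it is the ring of the monoid $\Lambda_+$ of dominant weights in $\Lambda$.

Let $L\subseteq\ZZ^n$ be the image of $\Lambda$ under $\lambda\mapsto(\lambda_j)_j$. The weights of $x_j$ add up to zero, and they are all congruent to $\omega_j$ modulo the root lattice. Therefore
\begin{equation}\label{eq:dim}
 (\dim x_j)\,\omega_j\in\Lambda\quad\text{for all }j,
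\end{equation}
and $L$ has finite index in $\ZZ^n$. If $L$ is stable under all coordinate projections, then $\Lambda_+$ is the product of a lattice and $\NN^n$, and $G$ is good. It suffices to check this stability for $L\otimes\ZZ_{(p)}$, for each prime $p$.

Let $J:=\{j\mid p\text{ divides }\dim x_j\}$. Let $L_J$ be the projection of $L$ to $\ZZ^J$, and put $M:=L_J\cap\NN^J$. The $x^\lambda$ with $\lambda_j>0$ for some $j\in J$ span a prime ideal $\fn\subseteq\Ip G$, so $(\R G)_\fn$ is regular. By \eqref{eq:dim}, inverting the monomials outside $\fn$ yields the ring of the monoid
\[
 \{\lambda\in\Lambda\mid\lambda_j\ge0\text{ for }j\in J\}\cong\Lambda'\times M,\qquad\Lambda':=\ker(\Lambda\to\ZZ^J).
\]
So $(\R G)_\fn$ is the localization of $F[M]$ at the ideal spanned by $M\setminus\{0\}$, where $F$ is the fraction field of $\ZZ[\Lambda']$. This ring has dimension $|J|$, and its embedding dimension is the number of indecomposable elements of $M$. There is one such element on each coordinate axis, so by regularity there are no others. Hence $M$, and with it $L_J$, is generated by elements on the axes. Finally, by \eqref{eq:dim}, $L\otimes\ZZ_{(p)}$ contains the $j$-th basis vector for each $j\notin J$. So it is the direct sum of $L_J\otimes\ZZ_{(p)}$ and of these coordinate axes, and it is stable under all coordinate projections.
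\end{proof}

\section{Depth}

This section contains the proof of Theorem~\ref{thm:depth}. We need three standard facts about noetherian rings \cite[\S1.2]{BH}.
\begin{compactenum}[(D1)]
\item If $B$ is a finite $A$-algebra and $\fp\in\Supp_AB$, then the depth of the $A_\fp$-module $B_\fp$ is the minimum of $\depth B_\fq$ over the primes $\fq$ lying over $\fp$.
\item The depth of a local ring is at most the dimension of the support of any non-zero ideal.
\item A flat local homomorphism with artinian closed fibre preserves depth.
\end{compactenum}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

Fix a prime $p$ and an algebraic closure $k$ of $\mathbb F_p$, and write $A_H:=\R H\otimes k$. Let $\mu$ be the group of complex roots of unity of order prime to $p$. Fix a ring homomorphism $\theta\colon\ZZ[\mu]\to k$ on the subring of $\mathbb C$ they generate; it restricts to an isomorphism $\mu\cong k^\times$. An element $s\in H$ is \textbf{$p$-regular} if its order is finite and prime to $p$. It then defines a homomorphism $A_H\to k$, $y\mapsto\theta(y(s))$, whose kernel we denote by $\fm_s$. The preimage of $\fm_s$ in $\R H$ has support $\gen s$, by Lemma~\ref{lem:supports}\,(a).

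\begin{lem}\label{lem:points}
The assignment $s\mapsto\fm_s$ is a bijection from the conjugacy classes of $p$-regular elements of $H$ to the maximal ideals of $A_H$.
\end{lem}
\begin{proof}
A homomorphism $\R H\to k$ extends to $\R S$, where $S$ is a support of its kernel, because $\R S$ is finite over $\R H$. The resulting homomorphism $\hat S\to k^\times\cong\mu$ is evaluation at a $p$-regular element of $S$. This proves surjectivity.

Suppose $\fm_s=\fm_t$, and let $V$ be a representation. Evaluating the exterior powers of $V$, we find that the characteristic polynomials of $s$ and $t$ on $V$ agree after applying $\theta$. Since $\theta$ is injective on $\mu$, the eigenvalues agree. So all characters agree on $s$ and $t$, and these elements are conjugate.
\end{proof}

Let $\hat A_{H,s}$ denote the completion of $A_H$ at $\fm_s$.

\begin{lem}\label{lem:etale}
Let $s\in H$ be $p$-regular, and let $K\subseteq H$ be an open subgroup containing $\Z_H(s)$. Then restriction induces an isomorphism $r\colon\hat A_{H,s}\to\hat A_{K,s}$.
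\end{lem}
\begin{proof}
For each open subgroup $L\subseteq H$, finiteness and Lemma~\ref{lem:points} give
\[
 A_L\otimes_{A_H}\hat A_{H,s}=\prod_t\hat A_{L,t},
\]
where $t$ runs over the $L$-conjugacy classes of elements of $L$ that are $H$-conjugate to $s$. Restriction, induction and conjugation between open subgroups are $A_H$-linear, so they extend to these products. For $L\subseteq L'$, induction is linear over the ring attached to $L'$, so it maps the factor $\hat A_{L,t}$ into $\hat A_{L',t}$. Restriction maps $\hat A_{L',t}$ into the factors indexed by $L'$-conjugates of $t$. Conjugation $c_g$ maps the factor at $t$ to the factor at $gtg^{-1}$.

Let $y\in\hat A_{K,s}$, and consider Mackey's formula
\[
 \res^H_K\ind_K^Hy=\sum_{KgK}\ind_{K\cap gKg^{-1}}^K\res^{gKg^{-1}}_{K\cap gKg^{-1}}c_g(y).
\]
The term indexed by $g$ can contribute to the factor $\hat A_{K,s}$ only if $asa^{-1}=gbsb^{-1}g^{-1}$ for some $a,b\in K$. In that case $a^{-1}gb\in\Z_H(s)\subseteq K$, so $g\in K$. Hence $r(\ind y)=y$, and $r$ is surjective.

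Let $e$ be the unit element of $\hat A_{K,s}$. Since $r(\ind e)=e$, the element $\ind e$ is invertible in the local ring $\hat A_{H,s}$. The projection formula $\ind(r(a))=a\cdot\ind e$ now shows that $r$ is injective.
\end{proof}

\begin{lem}\label{lem:duflot}
If a compact Lie group $C$ contains a central torus $D$ of rank $z$, then $A_C$ has depth at least $z$ at every maximal ideal.
\end{lem}
\begin{proof}
Let $\chi_1,\dots,\chi_z$ be a basis of $\hat D$. Choose irreducible representations $V_j$ of $C$ on which $D$ acts through $\chi_j$, and put $u_j:=\det V_j$. Tensoring with a non-trivial Laurent monomial in the $u_j$ changes the character through which $D$ acts on an irreducible representation. So these monomials permute the irreducible representations freely, and $A_C$ is a free module over $k[u_1^{\pm1},\dots,u_z^{\pm1}]$. A maximal ideal of $A_C$ contains elements $u_1-c_1,\dots,u_z-c_z$ with $c_j\in k^\times$, and by flatness these form a regular sequence in its local ring.
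\end{proof}

\subsection{Maximal ideals}

\begin{prop}\label{prop:closed}
For every $p$-regular element $s\in H$, we have $\depth(A_H)_{\fm_s}=\rho_p(H,\gen s)$.
\end{prop}
\begin{proof}
Replacing $H$ by $H^0\cdot\Z_H(s)$ changes neither side, by Lemma~\ref{lem:etale} and the definition of the fixed rank. So we may assume that $\Z_H(s)$ maps onto $\Gamma:=\pi_0H$. The image $\sigma$ of $s$ is then central in $\Gamma$. Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and put
\[
 E:=\gen\sigma\times P,\qquad m:=[\Gamma:E],\qquad\rho:=\dim\ft^E=\rho_p(H,\gen s).
\]
Note that $m$ is prime to $p$.

\smallskip
\emph{The depth is at least $\rho$.}
Let $K\subseteq H$ be the preimage of $E$. The element $\sigma$ acts trivially on $\Gamma/E$, so $\ind_K^H1$ takes the value $m$ at $s$ and is invertible at $\fm_s$. By the projection formula, $(A_H)_{\fm_s}$ is a direct summand of the module $(A_K)_{\fm_s}$. By Lemma~\ref{lem:hol}, the latter is a direct summand of $(A_{C_K})_{\fm_s}$. The identity component of $T^E$ is a central torus of rank $\rho$ in $C_K$. Now apply Lemma~\ref{lem:duflot} and (D1).

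\smallskip
\emph{The depth is at most $\rho$.}
Let $x\in A_H$ be the class of the regular representation of $\Gamma/\gen\sigma$, viewed as a representation of $H$. By (D2), it suffices to show that $x$ is non-zero in $(A_H)_{\fm_s}$, and that the support of the ideal $(x)$ has dimension at most $\rho$ near $\fm_s$.

By Lemma~\ref{lem:finite} and Sylow's theorem, there is a finite $p$-subgroup $Q\subseteq\Z_H(s)$ that maps onto $P$. Restriction to $\gen s\times Q$, followed by evaluation at $s$ in the first factor, defines a homomorphism
\[
 \varphi\colon A_H\to A_{\gen s}\otimes_kA_Q\to A_Q .
\]
The ring $A_Q$ is local by Lemma~\ref{lem:points}, and the preimage of its maximal ideal is $\fm_s$. So $\varphi$ factors through $(A_H)_{\fm_s}$. The element $\varphi(x)$ is $m$ times the regular representation of $P$, viewed as a representation of $Q$. The coefficient of the trivial representation in it is $m\neq0\in k$. Thus $x$ is non-zero in $(A_H)_{\fm_s}$.

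Let $\Omega$ be the fibre of $\Spec A_H\to\Spec A_\Gamma$ over $\fm_\sigma$. As $\Spec A_\Gamma$ is finite and discrete, $\Omega$ is an open and closed neighbourhood of $\fm_s$. Its closed points are the $\fm_t$ for which $t$ maps to $\sigma$. Consider such a point at which $x$ is non-zero. Let $\Gamma_t\subseteq\Gamma$ be the image of $\Z_H(t)$; it contains $\sigma$. The restriction of $x$ to $H^0\cdot\Z_H(t)$ is $[\Gamma:\Gamma_t]$ times the regular representation of $\Gamma_t/\gen\sigma$. By Lemma~\ref{lem:etale}, this restriction is non-zero, so $[\Gamma:\Gamma_t]$ is prime to $p$. Hence $\Gamma_t$ contains a conjugate of $E$. By Lemma~\ref{lem:centre}, the centre $D_t$ of $\Z_H(t)$ has rank at most $\rho$.

Since $t\in D_t$, the point $\fm_t$ lies in the image of the finite morphism $\Spec A_{D_t}\to\Spec A_H$. This image is closed, has dimension at most $\rho$, and depends only on the conjugacy class of $\Z_H(t)$. There are only finitely many conjugacy classes of centralizers of elements of $H$. So all closed points of $\Omega\cap\Supp(x)$ lie in one closed set of dimension at most $\rho$. As closed points are dense in $\Omega\cap\Supp(x)$, this set has dimension at most $\rho$.
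\end{proof}

\subsection{Arbitrary prime ideals}

\begin{lem}\label{lem:generic}
Let $\fq$ be a prime of a finitely generated $\ZZ$-algebra $A$. There is an element $u\in A\setminus\fq$ such that $\depth A_\fm=\depth A_\fq+\dim A/\fq$ for all maximal ideals $\fm\supseteq\fq$ with $u\notin\fm$.
\end{lem}
\begin{proof}
Write $A$ as a quotient of a polynomial ring $B$ over $\ZZ$. The projective dimension of the localizations of the $B$-module $A$ is upper semicontinuous on $\Spec B$. It is therefore constant on a neighbourhood of $\fq$ in $V(\fq)$. For maximal $\fm$ in this neighbourhood, the Auslander--Buchsbaum formula identifies $\depth A_\fm-\depth A_\fq$ with the difference of the heights of the corresponding primes of $B$. This difference is $\dim A/\fq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Suppose first that $\fq$ is maximal, so that $p>0$. Choose a maximal ideal $\fm_s$ of $A_H$ over $\fq$. Then $\gen s$ is a support of $\fq$. Since $p$ is not a zero divisor in $\R H$, we obtain from (D3) and Proposition~\ref{prop:closed} that
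\[
 \depth(\R H)_\fq=1+\depth(\R H/p)_\fq=1+\depth(A_H)_{\fm_s}=1+\rho_p(H,\gen s).
\]

For general $\fq$, choose a faithful prime $\fr\subset\R S$ over $\fq$, and an element $u\in\R H$ as in Lemma~\ref{lem:generic}. The abelian group $S$ acts on $H$ by conjugation with only finitely many stabilizers. Let $S_1,\dots,S_l$ be the proper subgroups of $S$ that either occur as such a stabilizer or contain $S\cap H^0$. Choose non-trivial characters $\chi_j\in\hat S$ that are trivial on $S_j$. Put $n:=|\pi_0H|$ if $p=0$, and $n:=1$ otherwise. The element
\[
 f:=n\,u\prod_j(\chi_j-1)
\]
does not lie in $\fr$. As $\R S$ is a Jacobson ring, there is a maximal ideal $\fn\supseteq\fr$ with $f\notin\fn$. Let $\fm\supseteq\fq$ be its preimage in $\R H$, a maximal ideal, and let $\ell$ be its residue characteristic.

The common kernel $S'\subseteq S$ of the characters $\chi$ with $\chi-1\in\fn$ is a support of $\fm$. It is contained in none of the $S_j$, because $\chi_j-1\notin\fn$. It follows that $\Z_H(S')=\Z_H(S)$, and that $S'$ and $S$ have the same image in $\pi_0H$. Moreover, $\ell=p$ if $p>0$, while $\ell$ does not divide $|\pi_0H|$ if $p=0$. In both cases $\rho_\ell(H,S')=\rho_p(H,S)$. Therefore
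\[
 \depth(\R H)_\fq+\dim\R H/\fq=\depth(\R H)_\fm=\rho_p(H,S)+1.\qedhere
\]
\end{proof}

\section{The proof}

We begin with two known facts from homological algebra, and include their short proofs. For the first, see \cite[Theorem~1.2]{Aus} and \cite{Jor}.

\begin{lem}\label{lem:auslander}
Let $M$ and $N$ be finitely generated modules over a noetherian ring $A$, with $M\otimes_AN\neq0$. Assume that $q:=\sup\{i\mid\Tor_i^A(M,N)\ne0\}$ is finite, and that $M_\fp$ has finite projective dimension for all $\fp\in\Supp M\cap\Supp N$. Then
\[
 q=\max_{\fp\in\Supp M\cap\Supp N}\bigl(\depth A_\fp-\depth M_\fp-\depth N_\fp\bigr).
\]
\end{lem}
\begin{proof}
We show that for local $A$ we have $q\ge\pd M-\depth N$, with equality if $\Tor_q(M,N)$ has non-zero socle. The lemma then follows from the Auslander--Buchsbaum formula, with equality at any associated prime of $\Tor_q(M,N)$.

We use induction on $\depth N$. Let $F$ be a minimal free resolution of $M$. If $\depth N=0$, the socle of $F_{\pd M}\otimes N$ is non-zero and consists of cycles, so $q=\pd M$. Otherwise, choose an $N$-regular element $y$ in the maximal ideal. Then $\Tor_i(M,N/yN)$ vanishes for $i>q+1$. For $i=q+1$, it is the kernel of $y$ on $\Tor_q(M,N)$, which contains the socle. Both assertions now follow from those for $N/yN$.
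\end{proof}

\begin{lem}\label{lem:test}
Let $A\to B$ be a local homomorphism of noetherian local rings, with $B$ regular. If $M$ is a finitely generated $A$-module with $\Tor_i^A(M,B)=0$ for all large $i$, then $M$ has finite projective dimension.
\end{lem}
\begin{proof}
Let $F$ be a minimal free resolution of $M$. A tail of $F\otimes_AB$ is a minimal free resolution of a finitely generated $B$-module, and is therefore finite.
\end{proof}

\begin{prop}\label{prop:tau}
Let $H_1$, $H_2$ be subgroups of a compact Lie group $G$. As $\fp$ runs over $\Supp_{\R G}\R H_1\cap\Supp_{\R G}\R H_2$, the maximum of
\[
 \depth(\R G)_\fp-\depth(\R H_1)_\fp-\depth(\R H_2)_\fp
\]
is the number $\tau$ defined in \eqref{eq:tau}.
\end{prop}
\begin{proof}
By (D1), the maximum in question is that of
\[
 \Delta:=\depth(\R G)_\fp-\depth(\R H_1)_{\fq_1}-\depth(\R H_2)_{\fq_2},
\]
taken over all pairs of primes $\fq_i\subset\R H_i$ lying over a common prime $\fp$. The three primes have the same residue characteristic $p$, and their quotient rings have the same dimension $\delta$. Let $S\subseteq H_1$ and $S_2\subseteq H_2$ be supports of $\fq_1$ and $\fq_2$. By Lemma~\ref{lem:supports}\,(a), both are supports of $\fp$, so $S=gS_2g^{-1}$ for some $g\in G$. Applying Theorem~\ref{thm:depth} three times gives
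\[
 \Delta=\rho_p(G,S)-\rho_p(H_1,S)-\rho_p(gH_2g^{-1},S)+\delta-1 .
\]
By Lemma~\ref{lem:supports}\,(b), $S$ is $p$-regular and $\delta-1\le\rank S-\varepsilon_p$. So $\Delta\le\tau$.

Conversely, let $(p,g,S)$ realize the maximum in \eqref{eq:tau}. Choose $\fr\subset\R S$ as in Lemma~\ref{lem:supports}\,(c). Let $\fq_1$ and $\fq_2$ be its preimages in $\R H_1$ and in $\R(gH_2g^{-1})\cong\R H_2$. They lie over the same prime of $\R G$, and $\delta-1=\rank S-\varepsilon_p$. For this pair, $\Delta=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\Tor_0$ surjects onto $\ZZ$, so it is non-zero.

(a) The ring $\R G$ is regular of finite dimension. By Lemma~\ref{lem:auslander} and Proposition~\ref{prop:tau}, the largest $i$ with $\Tor_i\ne0$ is $\tau$. Localize at a prime in the support of $\Tor_\tau$. For finitely generated modules over a regular local ring, the vanishing of Tor in one degree implies its vanishing in all higher degrees \cite{Lic}. So $\Tor_i\neq0$ for all $0\le i\le\tau$.

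(c) Say $H_1$ is good, and suppose that $\Tor_i=0$ for all large $i$. Let $\fp$ be a prime in both supports, and let $\fq_1\subset\R H_1$ lie over it. Lemma~\ref{lem:test}, applied to $(\R G)_\fp\to(\R H_1)_{\fq_1}$, shows that $(\R H_2)_\fp$ has finite projective dimension over $(\R G)_\fp$. So Lemma~\ref{lem:auslander} and Proposition~\ref{prop:tau} apply again.

(b) Suppose that $H_1$ and $H_2$ are good and that $\Tor_i=0$ for all large $i$. For any prime $p$, the ideal $\fp:=\Ip G$ lies in both supports, since $\Ip H_1$ and $\Ip H_2$ lie over it. As in (c), $(\R H_2)_\fp$ has finite projective dimension. So the localization $B$ of $\R H_2$ at $\Ip H_2$ is a regular local ring of finite flat dimension over $(\R G)_\fp$. By Lemma~\ref{lem:test}, the residue field of $(\R G)_\fp$ has finite projective dimension, that is, $(\R G)_\fp$ is regular. By Proposition~\ref{prop:singular}, $G$ is good.
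\end{proof}

We now evaluate $\tau$ in two cases. The first contains Theorem~\ref{thm:connected}. Write $\ft_i$ for the Lie algebra of a maximal torus of $H_i$.

\begin{cor}\label{cor:special}
Let $G$ be good.
\begin{compactenum}[(a)]
\item If $\pi_0H_i$ acts trivially on $\ft_i$ for $i=1,2$, then $\tau=d$. This applies if each $H_i$ is connected, finite or abelian.
\item If $H_1$ and $H_2$ satisfy the strict biquotient condition, then
\[
 \tau=\max\Bigl(d,\ \max_{p\text{ prime}}\bigl(\rank G-1-\dim\ft_1^{P_1}-\dim\ft_2^{P_2}\bigr)\Bigr),
\]
where $P_i$ is a Sylow $p$-subgroup of $\pi_0H_i$.
\end{compactenum}
\end{cor}
\begin{proof}
In (a), all fixed ranks are ordinary ranks. So the maximum in \eqref{eq:tau} is attained when $p=0$ and $S$ is a torus of rank $\interrank(H_1,H_2)$. In (b), only $S=1$ occurs, and $p=0$ contributes $d$.
\end{proof}

\begin{example}\label{eg:RP2}
Let $N$ be the normalizer of a maximal torus in $\mathrm{SU}(2)$. Take $G=\mathrm{SU}(2)^n$, $H_1=N^n$ and $H_2=1$. The strict biquotient condition holds and $d=0$, but the prime $2$ gives $\tau=n-1$.

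This can be checked by hand. Let $V$ be the standard representation of $\mathrm{SU}(2)$, and let $\eta$ be the non-trivial character of $\pi_0N$. As a module over $\R\mathrm{SU}(2)=\ZZ[V]$, the ring $\R N$ is $\ZZ[V]\oplus\ZZ[V]/(V)$, with generators $1$ and $1-\eta$. Its derived tensor product with $\ZZ=\ZZ[V]/(V-2)$ is $\ZZ\oplus\ZZ/2$, in degree zero. The $n$-fold derived tensor power of this abelian group has non-zero homology exactly in degrees $0,\dots,n-1$.
\end{example}

Theorem~\ref{thm:depth} also turns the bound of \cite[Corollary~3.10]{GZ} into an equality valid for all subgroups. Recall that a finite group is \textbf{elementary} if, for some prime $p$, it is the product of a $p$-group and a cyclic group of order prime to $p$.

\begin{cor}\label{cor:pd}
For any subgroup $H$ of a good group $G$,
\[
 \pd_{\R G}\R H=\rank G-\min\{\dim\ft^E\mid E\subseteq\pi_0H\text{ elementary}\},
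\]
where $\ft$ is the Lie algebra of a maximal torus of $H$. In particular, $\R H$ is free over $\R G$ if and only if $H$ is connected and of maximal rank.
\end{cor}
\begin{proof}
Apply the Auslander--Buchsbaum formula at the maximal ideals of $\R G$. By (D1) and Theorem~\ref{thm:depth}, the projective dimension is $\rank G-\min\rho_p(H,\gen s)$, where the minimum is over all primes $p$ and all $p$-regular elements $s\in H$. Each $\rho_p(H,\gen s)$ has the form $\dim\ft^E$ with $E$ elementary.

Conversely, let $E=\gen\sigma\times P$ be elementary, with $P$ a $p$-group and $\sigma$ of order prime to $p$. By Lemma~\ref{lem:finite}, we can choose a finite subgroup $F\subseteq H$ of minimal order with image $E$. By the Frattini argument, the normalizer of any Sylow subgroup of $F$ still maps onto $E$. So all Sylow subgroups are normal, and $F$ is nilpotent. Hence $\sigma$ lifts to a $p$-regular element $s\in F$ that commutes with the Sylow $p$-subgroup of $F$. For this element, $\rho_p(H,\gen s)\le\dim\ft^E$.

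If $\R H$ is free, the formula shows that $\rank H=\rank G$ and that every element of $\pi_0H$ acts trivially on $\ft$. Then $C_H\subseteq\Z_G(T)=T$, so $H$ is connected. The converse is Steinberg's Theorem.
\end{proof}

\section{K-theory of biquotients}

We follow the route taken in \cite{Zib}, through the K\"unneth spectral sequence.

\begin{thm*}[Hodgkin \cite{Hod}, McLeod \cite{McL}]
Let $G$ be a compact connected Lie group with torsion-free fundamental group, and let $X$ and $Y$ be compact smooth $G$-manifolds. There is a strongly convergent spectral sequence
\[
 E_2=\Tor^{\R G}_*(\K_G^*(X),\K_G^*(Y))\Rightarrow\K_G^*(X\times Y),
\]
whose edge homomorphism is the external product.
\end{thm*}

\begin{prop}\label{prop:K}
Let $G$ be compact and connected with torsion-free fundamental group, and let $H_1$, $H_2$ be any subgroups with $\tau\le2$. Then $\K^1_{H_1}(G/H_2)\cong\Tor_1^{\R G}(\R H_1,\R H_2)$, and this group vanishes if and only if $\tau=0$. Moreover, there is an exact sequence
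\[
 0\to\R H_1\otimes_{\R G}\R H_2\to\K^0_{H_1}(G/H_2)\to\Tor_2^{\R G}(\R H_1,\R H_2)\to0 .
\]
\end{prop}
\begin{proof}
Take $X=G/H_1$ and $Y=G/H_2$, so that $\K^*_G(X\times Y)=\K^*_{H_1}(G/H_2)$. The groups $\K_G^*(G/H_i)=\R H_i$ are concentrated in even degree, so $\Tor_j$ contributes in total degree $j$ modulo $2$. The differential $d_r$ lowers $j$ by $r$ and changes the parity of the total degree. So it vanishes for even $r$. By Theorem~\ref{thm:main}\,(a), $\Tor_j$ is non-zero exactly for $0\le j\le\tau$. Hence $d_r$ also vanishes for $r\geq3$, and all assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Let $Z$ be the kernel of the cover. It is central, and $\tilde H_i=Z\cdot\tilde H_i^0$, so $\pi_0\tilde H_i$ acts trivially on $\ft_i$. By Corollary~\ref{cor:special}\,(a), the triple $(\tilde G,\tilde H_1,\tilde H_2)$ has $\tau=\rank G-\rank H_1-\rank H_2\le1$. Put $W:=\tilde G/\tilde H_1\times\tilde G/\tilde H_2=G/H_1\times G/H_2$. By Proposition~\ref{prop:K}, the external product
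\[
 \R\tilde H_1\otimes_{\R\tilde G}\R\tilde H_2\to\K^0_{\tilde G}(W)
\]
is an isomorphism, and $\K^1_{\tilde G}(W)=0$ if $\tau=0$.

As $Z$ acts trivially on $W$, equivariant bundles decompose according to the characters of $Z$. This defines a grading on $\K^*_{\tilde G}(W)$, which the external product respects. The part of degree zero is $\K^*_G(W)$. Since $G$ acts freely on $W$ with quotient $H_1\backslash G/H_2$, this part is $\K^*(H_1\backslash G/H_2)$.
\end{proof}

\end{document}
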